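# A Dichotomy for Last-Iterate Convergence Beyond Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning dynamics can reach Nash equilibria quickly in zero-sum polymatrix games and in potential games. We determine how far this extends. Fix the number of players, and consider any class of normal-form games that is closed under nonnegative linear combinations, under adding constants, and under renaming, deleting and duplicating actions. We prove that exactly one of two things happens in games with at most $m$ actions per player. Either deterministic uncoupled dynamics have Nash gap $O((\log m/t)^{1/3})$ in *every* round $t$, or every algorithm needs $m^{\Omega(1)}$ rounds to reach some *constant* accuracy. The lower bound is unconditional, and it holds for randomized, centralized algorithms that observe exact utility vectors. The first case occurs precisely when the players split into an acyclic hierarchy of blocks, each of which is a weighted zero-sum polymatrix game or a weighted potential game with independent adversaries.

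## 1 Introduction

The theory of learning in games rests on two positive results. In zero-sum games regret minimization leads to equilibrium, and in potential games local improvement does. On the other hand, natural uncoupled dynamics cannot converge in all games [HM03], and even approximate equilibria can require a great deal of communication [BR17, GR18].

Anagnostides, Panageas, Farina and Sandholm [APFS22] asked which classes of games, other than two-player zero-sum games, admit last-iterate guarantees. They gave such guarantees for constant-sum polymatrix, strategically zero-sum and potential games. Later work sharpened the rates [CLWZ25] and added other classes [L+26]. These results give sufficient conditions, and a characterization of the learnable games has been missing [BLMOP25]. In particular, when a given algorithm cycles, it is usually unclear whether another would succeed. This leads to the question we study: *where is the boundary between the classes in which some dynamics converge quickly and those in which none do?*

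### 1.1 Overview of our Contributions

We answer this question for all *linear classes* (Definition 2.1). These are the classes defined by linear relations among payoffs that do not refer to the names or the number of the actions. Examples include zero-sum, potential, polymatrix, graphical and team games.

Our main result (Theorem 3.2) is a dichotomy. At any sufficiently small constant accuracy, a linear class needs either $O(\log m)$ rounds or $m^{\Omega(1)}$ rounds. The easy classes have an explicit description, which can be checked on $2\times2$ subgames. The two families treated in [APFS22] are almost the whole answer. One may add independent adversaries to a potential game and compose blocks acyclically, and nothing else is possible.

The proof has three parts. First, every class outside this description contains one of two obstructions (Proposition 3.4). One is a cycle along which influence is stronger in one direction than in the other. The other is a pair of coordinating interactions separated by an odd number of competing ones. Second, in the absence of obstructions we give uncoupled dynamics with an anytime last-iterate rate (Section 4). This part mostly combines known tools.

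Third, and this is the main technical work, each obstruction defeats every algorithm (Section 5). A single round reveals $m$ exact real numbers per player, so lower bounds for payoff queries or communication do not apply directly. We hide a smooth fixed-point problem in a noisy matrix. We then realize that problem, with only a constant loss in accuracy, using just the interactions that the class permits.

### 1.2 Further Related Work

Cai, Luo, Wei and Zheng [CLWZ25] obtain an $O(\log m/t)$ last-iterate rate in zero-sum polymatrix games by recovering the feedback at profiles that are not played. We use a multilinear version of their idea. Approximation algorithms for teams facing one adversary appear in [AKPVM23], and polymatrix teams facing independent adversaries are studied in [HMN24].

Cai and Daskalakis [CD11] proved PPAD-hardness for polymatrix games with many players when the edges are strictly competitive, or mix coordination with competition. Bernasconi and Castiglioni [BC26] proved PPAD-hardness of min-max optimization over product domains. This led to an exponential query lower bound [BCCH26a] and to PPAD-hardness of team zero-sum games [APSY26, BCCH26b], at inverse-polynomial accuracy. These are the works closest to our lower bound. Proposition 5.3 adapts the idea of [BC26, BCCH26a] of placing copies of one hard problem, with a range of quadratic regularizers, inside another.

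For general bimatrix games, the communication bound of [GR18] forces polynomially many rounds when the feedback has limited precision. Exact feedback has been studied for zero-sum games [HSEK23, KS24]. We also draw on hidden paths [HPV89], Lipschitz maps without approximate fixed points [LS85], imitation games [MT05, BR20], Gaussian conditioning for matrix-vector queries [SER18], and the hybrid argument [BBBV97].

## 2 Preliminaries

**Conventions.** The number of players $n$ and the class of games are fixed. Constants, including those in $O(\cdot)$, may depend on them. They never depend on the number of actions or on the size parameter $r$ of Section 5. The norm $\|\cdot\|$ is Euclidean.

**Normal-Form Games.** A game is a map $u:\prod_i\mathcal A_i\to\mathbb R^n$ on finite action sets, extended multilinearly to mixed strategies. It is *normalized* if its payoffs lie in $[-1,1]$. We let $m\ge3$ be an upper bound on every $|\mathcal A_i|$. The *Nash gap* of a mixed profile is
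$$\operatorname{gap}(x)=\max_i\max_{a_i\in\mathcal A_i}\big(u_i(a_i,x_{-i})-u_i(x)\big),$$
and $x$ is an $\epsilon$-Nash equilibrium if $\operatorname{gap}(x)\le\epsilon$.

**Learning Dynamics.** In round $t$ a profile $x^{(t)}$ is played, and player $i$ observes the vector $u_i(\cdot,x^{(t)}_{-i})$. Dynamics are *uncoupled* if each player uses only the class, $m$, and its own observations. A *centralized algorithm* chooses the whole profile, observes all $n$ vectors, and finally outputs any profile it likes. It may use randomness and unlimited computation.

**Definition 2.1 (Linear Class).** A nonempty collection $\mathcal C$ of $n$-player games is a *linear class* if the following hold.

1. If $u,u'\in\mathcal C$ have the same action sets, $c,c'\ge0$ and $b\in\mathbb R^n$, then $cu+c'u'+b\in\mathcal C$.
2. If $u\in\mathcal C$ and $\pi_i:\mathcal A_i'\to\mathcal A_i$ are arbitrary maps, then $a\mapsto u(\pi_1(a_1),\dots,\pi_n(a_n))$ belongs to $\mathcal C$.

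**Interactions.** For $i\ne j$ we write
$$\Delta_{ij}u=u(a_i,a_j,a_{-ij})-u(a_i',a_j,a_{-ij})-u(a_i,a_j',a_{-ij})+u(a_i',a_j',a_{-ij}).$$
Identities involving $\Delta_{ij}$ are meant for all choices of these actions. Let $W_{ij}\subseteq\mathbb R^n$ be the set of all vectors $\Delta_{ij}u$ that arise from games in $\mathcal C$.

## 3 The Dichotomy

**Definition 3.1 (Decomposable Class).** A linear class is *decomposable* if there are weights $c_i>0$ and an ordered partition of the players into blocks with the following properties. Every $u\in\mathcal C$ has $\Delta_{ij}u_i=0$ whenever $j$ is in a later block than $i$. Moreover, each block has one of two types.

- **(Z)** Every $u\in\mathcal C$ satisfies $\Delta_{ij}(c_iu_i+c_ju_j)=0$ for distinct $i,j$ in the block.
- **(P)** There are signs $\sigma_i\in\{\pm1\}$ such that every $u\in\mathcal C$ satisfies $\Delta_{ij}(\sigma_ic_iu_i-\sigma_jc_ju_j)=0$ for distinct $i,j$ in the block, and $\Delta_{ij}u_i=0$ if $\sigma_i=\sigma_j=-1$.

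Fix the players outside a block, and ignore payoff terms that do not affect incentives. A block of type (Z) is then a weighted zero-sum polymatrix game. In a block of type (P), a team ($\sigma_i=1$) maximizes a potential. The adversaries ($\sigma_i=-1$), if there are any, minimize it and do not interact with each other.

**Theorem 3.2 (Dichotomy).** *Let $\mathcal C$ be a linear class.*

1. *If $\mathcal C$ is decomposable, there are deterministic uncoupled dynamics such that, in every normalized game of $\mathcal C$ and every round $t\ge1$,*
$$\operatorname{gap}(x^{(t)})=O\big((\log m/t)^{1/3}\big).$$
2. *Otherwise there are constants $\epsilon,c>0$ with the following property. For every large $m$ there is a distribution over normalized games of $\mathcal C$, with at most $m$ actions per player, on which every centralized algorithm using at most $m^c$ rounds outputs an $\epsilon$-Nash equilibrium with probability $o(1)$.*

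### 3.1 Two Obstructions

For each $w\in W_{ij}$ with $w_j=1$, draw an arc $i\to j$ with *ratio* $\rho=w_i$. The arc says that $i$ can affect the incentives of $j$. Its ratio measures the accompanying effect of $j$ on $i$. Walks in this graph may repeat players and arcs.

**Definition 3.3.** A *lossy cycle* is a closed walk whose ratios satisfy $\prod|\rho|<1$. A *rival walk* consists of an arc of positive ratio, then an odd number of arcs of negative ratio, then an arc of positive ratio.

**Proposition 3.4.** *A linear class with no lossy cycle and no rival walk is decomposable.*

### 3.2 Implications

In linear classes, uncoupledness and last-iterate convergence do not change which games can be learned quickly. Suppose a centralized algorithm reaches every constant accuracy in $m^{o(1)}$ rounds, by averaging or by any other means. Then uncoupled dynamics have the last-iterate rate of Theorem 3.2.

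Section 5 proves the lower bound from either obstruction. This yields some very small hard classes.

**Corollary 3.5.** *The lower bound of Theorem 3.2 holds for each of the following.*

1. *Bimatrix games.*
2. *Three-player polymatrix games with two zero-sum edges and one edge of the form $(\mathbf A,-(1+\kappa)\mathbf A)$, for any fixed $\kappa>0$.*
3. *Three-player polymatrix games with two coordination edges and one zero-sum edge.*
4. *Zero-sum games between two teams of two players, even if the common objective is a sum of pairwise terms along a path.*

The first two classes have a lossy cycle, and the last two have a rival walk. The second item explains a difficulty noted in [APFS22], whose treatment of unequal payoff scales did not extend from bimatrix to polymatrix games. An arbitrarily small fixed mismatch of scales around a triangle rules out polylogarithmic dependence on $m$ for all dynamics.

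**Remark 3.6 (Scope).** Convergence is measured by the Nash gap, and we do not claim that the exponents $1/3$ and $c$ are optimal. Classes that are not linear, such as harmonic or low-rank games, are not classified.

## 4 Convergence in Decomposable Classes

We first treat a fixed accuracy. The blocks learn one after another. Players in a block of type (Z) run multiplicative weights and average. In a block of type (P), adversaries play smoothed best responses while the team takes small steps toward best responses.

**Proposition 4.1.** *Let $\mathcal C$ be decomposable and $\epsilon\in(0,1)$. There are deterministic uncoupled dynamics which, in every normalized game of $\mathcal C$, stop at an $\epsilon$-Nash equilibrium after a predetermined number $O(\epsilon^{-3}\log m)$ of rounds.*

For an anytime guarantee, the players must search for a better equilibrium while staying near the current one. Utilities are polynomials along line segments, so the feedback at a distant profile can be interpolated from nearby profiles. Appendix B uses this to prove the first part of Theorem 3.2.

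**Remark 4.2.** Regret in self-play is at most the sum of the gaps, which is $O(T^{2/3}\log^{1/3}m)$. A player who switches to multiplicative weights once this bound is violated also has sublinear regret against arbitrary opponents.

## 5 Lower Bounds

### 5.1 A Hidden Fixed Point

A *query* to a matrix $E$ returns $Eq$ or $E^\top q$ exactly, for a real vector $q$ of the algorithm's choice.

**Proposition 5.1.** *There are constants $\theta\in(0,1/10]$ and $B\in\mathbb N$ such that the following holds for every large $r$. There are sets $V,I$ of size $O(4^r)$, a map $v:I\to V$, a smooth map $h:\mathbb R^V\to\mathbb R^I$, and a random matrix $E\in\mathbb R^{I\times I}$ for which*
$$f(x,x')=\sum_{i\in I}h_i(x)\,\big(Eh(x')\big)_i\,e_{v(i)},\qquad f(x)=f(x,x),$$
*has the two properties below. We say that $x$* solves *$E$ if $\|f(x)-x\|_\infty\le\theta/2$.*

1. *With probability $1-o(1)$ the instance is* regular*, in the following sense. Everywhere, $\|f(x,x')\|_1\le B$, and the first and second derivatives of $f$ along Euclidean unit vectors have $\ell_1$-norm $O(1)$. Moreover, $\partial f/\partial x_v=0$ unless $x_v\in[\theta,1]$, and likewise for $x'$.*
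2. *Every algorithm making at most $2^{r/2}$ queries solves $E$ with probability $o(1)$.*

The two arguments of $f$ will be held by different players. For any vector $y$,
$$\langle y,f(x,x')\rangle=\langle A(y,x),Eh(x')\rangle,\qquad A_i(y,x)=y_{v(i)}h_i(x).\tag{1}$$
Thus one query gives the average of (1) over any distribution of $x'$, for all $(y,x)$ at once. The same holds with the two sides exchanged.

### 5.2 Networks of Agents

A set is *small* if it is convex and compact, lies in a space of dimension $2^{O(r)}$, and is contained in the $\ell_1$-ball of some constant radius. A smooth function is *tame* on a set if its value, gradient and Hessian are $O(1)$ there, in Euclidean and operator norm.

A *network over $\mathcal C$* has a constant number of agents. Agent $a$ belongs to a player $\pi(a)$ and chooses $z_a$ in a small set $Z_a$. Each edge $e=\{a,b\}$ has $\pi(a)\ne\pi(b)$, a constant vector $w^e\in W_{\pi(a)\pi(b)}$, and a tame function $\phi_e(z_a,z_b)$. We require that
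$$U_a=\sum_{e\ni a}w^e_{\pi(a)}\phi_e$$
be strongly concave in $z_a$, with constant modulus. A point $z$ is *$\delta$-stationary* if $\langle\nabla_{z_a}U_a(z),z_a'-z_a\rangle\le\delta$ for all $a$ and all $z_a'\in Z_a$. We call an application of this inequality *testing* with $z_a'$.

**Proposition 5.2.** *For every network over $\mathcal C$ and constant $\delta>0$, there are a constant $\epsilon>0$ and a normalized game in $\mathcal C$ with $2^{O(r)}$ actions per player such that the following hold.*

1. *A mixed profile induces a distribution $\nu_a$ on each $Z_a$. At an $\epsilon$-Nash equilibrium, the means of these distributions form a $\delta$-stationary point.*
2. *The feedback at any profile is determined by the functions $\mathbb E_{z_b\sim\nu_b}\phi_e(\cdot,z_b)$, over all edges $e$ and endpoints $b$.*

*The action sets and $\epsilon$ depend on the functions $\phi_e$ only through their tameness and concavity constants.*

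### 5.3 Lossy Cycles and Rival Walks

Traversing a lossy cycle many times gives an almost one-way channel, along which agents can imitate one another. A rival walk only gives two competing teams. For that case we turn the fixed-point problem into a min-max problem.

From now on, $E$ and $\tilde E$ are independent instances of Proposition 5.1 with parameters $r$ and $6r$. Their maps are $f$ and $\tilde f$. For $\min_X\max_Y\Phi$, $\delta$-stationarity is defined as above, with utilities $-\Phi$ and $\Phi$.

**Proposition 5.3.** *Let $\Phi$ be the function (2) in Appendix C.3. There are a constant $\delta>0$ and small sets $X,Y$, independent of $E$ and $\tilde E$, such that the following holds when both instances are regular. From any $\delta$-stationary point of $\min_X\max_Y\Phi$, fixed linear maps produce a point $x$ and $O(4^r)$ points $y_j$ such that $x$ solves $E$ or some $y_j$ solves $\tilde E$.*

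**Proposition 5.4.** *Suppose $\mathcal C$ has a lossy cycle or a rival walk. For regular $E,\tilde E$ there are a network over $\mathcal C$ and a constant $\delta>0$ such that every $\delta$-stationary point yields points $x,y_j$ as in Proposition 5.3. Only the edge functions depend on $E,\tilde E$. The averages in Proposition 5.2 can be computed with two queries to $E$ and $O(4^r)$ queries to $\tilde E$.*

Appendix C.5 combines these statements to prove the second part of Theorem 3.2.

## A Proofs from Section 3

**Lemma A.1.** *For any $w\in W_{ij}$, any action sets, and any $\phi:\mathcal A_i\times\mathcal A_j\to\mathbb R$, the game $a\mapsto\phi(a_i,a_j)w$ belongs to $\mathcal C$. Consequently $W_{ij}$ is a linear subspace.*

*Proof.* Restrict a game to the four profiles that define $w$, and label the actions of $i$ and $j$ by $s,t\in\{\pm1\}$. The restriction has the form $u(s,t)=b+sb'+tb''+st\,w/4$. Hence $\mathcal C$ contains
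$$2\big(u(s,t)+u(-s,-t)-2b\big)=st\,w.$$
It therefore contains $s(a_i)t(a_j)w$ for all sign-valued functions $s,t$. These products span all functions on $\mathcal A_i\times\mathcal A_j$ and are closed under negation, so every $\phi$ is a nonnegative combination of them. Taking sums and real multiples of the games $st\,w$ gives the last claim. ∎

*Proof of Proposition 3.4.* Take the strongly connected components as blocks, in topological order. If $j$ is in a later block than $i$, there is no arc $j\to i$, so $\Delta_{ij}u_i=0$.

Fix a block. Each of its arcs lies on a closed walk, so none has ratio zero. Thus an arc of ratio $\rho$ has a reverse arc of ratio $1/\rho$. Two arcs $i\to j$ cannot have different ratios, since an affine combination of their vectors would have ratio zero.

Every closed walk and its reverse both have $\prod|\rho|\ge1$, so this product equals $1$. Hence there are $c_i>0$ with $|\rho|=c_j/c_i$ on every arc $i\to j$ of the block. We obtain a connected undirected signed graph. For all $w\in W_{ij}$, we have $c_iw_i=c_jw_j$ on a positive edge, $c_iw_i=-c_jw_j$ on a negative edge, and $w_i=w_j=0$ on a non-edge.

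If there is no positive edge, the block has type (Z). Otherwise, fix an endpoint $i_0$ of a positive edge. Any walk from $i_0$ to an endpoint of a positive edge has an even number of negative edges. To see this, extend it by a positive edge at each end. Every maximal run of negative edges then has even length, because there is no rival walk.

In particular this applies to closed walks at $i_0$. So the product $\sigma_j$ of the signs along a walk from $i_0$ to $j$ is well defined, and it equals $1$ at both ends of each positive edge. Negative edges join opposite signs. Two players of sign $-1$ are therefore never adjacent, and the block has type (P). ∎

## B Proofs from Section 4

*Proof of Proposition 4.1.* The blocks are processed in order, with all other players holding their strategies fixed. Later blocks do not affect the gains from deviating in earlier ones. It therefore suffices to make these gains $O(\epsilon)$ within one block $K$, and then rescale $\epsilon$.

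The identities of Definition 3.1 survive averaging over the players outside $K$. Put $v_i=c_iu_i$ in type (Z) and $v_i=\sigma_ic_iu_i$ in type (P). Fix a reference profile and expand
$$v_i(a)=\sum_{S\subseteq K}v_{i,S}(a_S),$$
where $v_{i,S}$ is the iterated difference, in the coordinates of $S$, between $a$ and the reference profile. Each term is $O(1)$. Terms with $i\notin S$ do not affect the incentives of $i$.

*Type (Z).* For distinct $i,j\in S$ we have $v_{i,S}=-v_{j,S}$. If $|S|\ge3$, this forces $v_{i,S}=0$ for $i\in S$. So $v_i$ is equivalent to
$$\langle b_i,x_i\rangle+\sum_{j\ne i}x_i^\top\mathbf A_{ij}x_j,\qquad\mathbf A_{ij}=-\mathbf A_{ji}^\top.$$
The bilinear terms cancel in the sum over players. Hence the sum of the players' best gains from deviating at the time average of $T$ rounds equals the sum of their regrets divided by $T$. Multiplicative weights makes this at most $\epsilon$ with $T=O(\epsilon^{-2}\log m)$. The players then hold their averages.

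*Type (P).* Now $v_{i,S}$ is the same for all $i\in S$. Let $\Phi$ be the sum of these common terms over nonempty $S$. Then $v_i-\Phi$ does not depend on $a_i$. Terms containing two adversaries vanish. Writing $x$ for the team's profile and $y_j$ for the adversaries' strategies, we get
$$\Phi(x,y)=\Phi_0(x)+\sum_j\langle y_j,\Phi_j(x)\rangle,$$
where $\Phi_0$ and the entries of $\Phi_j$ are multilinear and $O(1)$. Set $\tau=\epsilon/\log m$ and define
$$y_j(x)\propto e^{-\Phi_j(x)/\tau},\qquad \Phi^\tau(x)=\Phi_0(x)-\tau\sum_j\log\sum_{a\in\mathcal A_j}e^{-\Phi_j(x)(a)/\tau}.$$
The oscillation of $\Phi^\tau$ is $O(1)$, and $\nabla\Phi^\tau(x)=\nabla_x\Phi(x,y(x))$. Along a segment between two profiles, parametrized by $[0,1]$, the second derivative of $\Phi^\tau$ is at most $C/\tau$ in absolute value, for a constant $C\ge1$.

An iteration takes two rounds. In the first, the team plays $x$. Adversary $j$ learns $\Phi_j(x)$ up to an additive constant and computes $y_j(x)$. In the second, $(x,y(x))$ is played. Each team member who can gain more than $\epsilon$ in $v_i$ then moves a fraction $\eta=\epsilon\tau/C$ of the way to a best response.

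If anyone moves, $\Phi^\tau$ increases by at least $\eta\epsilon-C\eta^2/(2\tau)=\epsilon^2\tau/(2C)$. If nobody moves, nobody moves again. So after $O(\epsilon^{-2}\tau^{-1})$ iterations each team member can gain at most $\epsilon$ at $(x,y(x))$. Each adversary can gain at most $\tau\log m=\epsilon$. ∎

*Proof of Theorem 3.2, part 1.* In epoch $k\ge1$ the players hold a profile $\bar x$ with gap $O(2^{-k})$, which is arbitrary for $k=1$. They simulate Proposition 4.1 with $\epsilon=2^{-k}$, and its output becomes the next $\bar x$.

To simulate a round at a profile $z$, they play $\bar x+s(z-\bar x)$ for the $n$ values $s=2^{-k}l/n$, $l=1,\dots,n$. Each player's utility vector is a polynomial in $s$ of degree at most $n-1$, so the player can compute its value at $s=1$.

Every profile played in epoch $k$ is within $O(2^{-k})$ of $\bar x$ in $\ell_1$, and so has gap $O(2^{-k})$. Every round $t$ of that epoch satisfies $t=O(8^k\log m)$. The claimed rate follows. ∎

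## C Proofs from Section 5

Throughout, $\psi:\mathbb R\to[0,1]$ is a fixed smooth nondecreasing function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

### C.1 A Hidden Fixed Point

We start with a map that has no approximate fixed point, in the spirit of [LS85]. Let $\mathcal S$ be the set of sequences $b=(b_0,b_1,\dots)$ with entries in $[0,1]$ whose support lies in two consecutive indices. Put
$$\lambda(b)=\sum_kb_k,\qquad T_kb=(b_{k-2},\dots,b_{k+2},\lambda(b)),$$
where entries of negative index are zero.

**Lemma C.1.** *There are $\theta\in(0,1/10]$, a map $g:\mathcal S\to\mathcal S$, and smooth compactly supported functions $\gamma_k:\mathbb R^6\to[0,1]$, with $\gamma_k=\gamma_3$ for $k\ge3$, such that for all $b\in\mathcal S$:*

1. *$\|g(b)-b\|_\infty\ge10\theta$;*
2. *for $k\ge1$, $g_k(b)=0$ whenever $b_{k-1}=b_k=b_{k+1}=0$;*
3. *$|\gamma_k(T_kb)^2-g_k(b)|\le\theta$, and $\gamma_k(T_kb)=0$ whenever $g_k(b)=0$.*

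*Proof.* For $s\ge0$ let $P(s)_k=(1-|s-k|)_+$. Every nonzero $b\in\mathcal S$ is uniquely $\lambda P(s)$, with $\lambda=\lambda(b)$. Let $d(\lambda)$ be $10\lambda-5$ clipped to $[-1,1]$. Define $g(b)=\Lambda P(S)$, where
$$\Lambda=\min\{1,\ |5\lambda-1|+5b_0\},\qquad S=\begin{cases}0,&\lambda\le1/5,\\(s+d(\lambda))_+,&\lambda>1/5.\end{cases}$$
Continuity needs checking only at $\lambda=1/5$. There, either $b_0=0$ and $\Lambda=0$, or $s<1$ and both formulas give $S=0$. Item 2 holds because $S=0$ or $|S-s|\le1$.

We have $g(0)=P(0)\ne0$. A nonzero fixed point would have $\Lambda=\lambda$ and $S=s$, which fails in each case:

- If $\lambda\ge3/5$, then $S=s+1$.
- If $2/5\le\lambda\le3/5$, then $\Lambda=1$.
- If $\lambda\le2/5$, then $S=s$ forces $s=0$. Hence $b_0=\lambda$ and $\Lambda=1$.

When $b_0=0$, shifting $b$ to the right leaves $\|g(b)-b\|_\infty$ unchanged. The infimum of this quantity is therefore attained on the compact set of sequences supported in $\{0,1,2\}$. This gives item 1.

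Next, $T_kb$ determines $g_k(b)$. If the five listed entries sum to $\lambda$, they determine $b$. Otherwise $b_{k-1}=b_k=b_{k+1}=0$, and $g_k(b)$ equals $0$ for $k\ge1$ and $(1-5\lambda)_+$ for $k=0$. The induced function on $T_k\mathcal S$ is continuous, because $T_k\mathcal S$ is already the image of the compact set of sequences supported in $[0,k+4]$. It is the same function for all $k\ge3$.

Extend its square root to a compactly supported continuous function $\mathbb R^6\to[0,1]$. Subtract $\theta/4$, take the positive part, and mollify at a sufficiently small scale. The result satisfies item 3. ∎

*Proof of Proposition 5.1.* Let $\ell=2^r$. The set $V$ has layers $0,\dots,\ell$, where layer $k$ consists of the binary strings of length $\min(k,r)$. An edge to the next layer appends a bit and keeps at most the last $r$ bits. This graph is triangle-free and has degree at most $4$. A uniformly random string $\omega\in\{0,1\}^\ell$ defines a path $v_0,\dots,v_\ell$.

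A *window* with center $k$ is a path that has one vertex in each existing layer among $k-2,\dots,k+2$. Let $I$ be the set of windows, each labeled with its center, and let $v(i)$ be the central vertex of $i$. Let $D$ be the diagonal $0/1$ matrix that marks the windows of the hidden path. Set
$$E=D+G/r,$$
where $G$ has independent standard Gaussian entries.

Choose a smooth $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,2\theta]$ and $1$ on $[1,\infty)$, with $|\zeta(t)-t|\le3\theta$ on $[-\theta,1+\theta]$. Put
$$Q(x)=\sum_{(v,v')}\psi(x_v/\theta)^2\,\psi(x_{v'}/\theta)^2,\qquad\chi(x)=1-\psi(Q(x)),$$
where the sum runs over ordered pairs of distinct nonadjacent vertices. For a window $i=(u_{k-2},\dots,u_{k+2})$, define
$$h_i(x)=\chi(x)\,\gamma_k\Big(\zeta(x_{u_{k-2}}),\dots,\zeta(x_{u_{k+2}}),\sum_{v\in V}\zeta(x_v)\Big),$$
with zeros for layers that do not exist.

*Regularity.* If $\chi(x)\ne0$, the vertices with $x_v\ge2\theta$ form a clique, so there are at most two. By Lemma C.1, a window with $h_i(x)\ne0$ either has center $0$ or contains one of them. Hence $h(x)$ has $O(1)$ nonzero entries. So do its first and second directional derivatives, since they are limits of finite differences.

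Let $\Sigma=\sum_v\psi(x_v/\theta)^2$. The degree bound gives $\Sigma^2\le Q+5\Sigma$, so $\Sigma\le6$ wherever $Q\le2$. Now $Q$ equals $\Sigma^2$ minus the diagonal and adjacent terms, so its gradient and Hessian are $O(1)$ on that region. Thus $\chi$ is tame on $\mathbb R^V$. On the support of $\chi$, at most two terms of $\sum_v\zeta(x_v)$ have nonzero derivatives. Hence every $h_i$ is tame.

Together with sparsity, this bounds $h$ and its first two directional derivatives in $\ell_1$. Also $\partial h/\partial x_v=0$ unless $x_v\in[\theta,1]$. With probability $1-o(1)$ all entries of $G$ are $O(\sqrt r)$. On this event all entries of $E$ are at most $2$ in absolute value, and part 1 follows.

*Solutions reveal the end of the path.* Work on the same event. Let $f^\circ$ be defined like $f$, with $D$ in place of $E$. Then $\|f-f^\circ\|_\infty=O(r^{-1/2})$, so a solution $x$ has $\|f^\circ(x)-x\|_\infty\le\theta$.

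Since $f^\circ$ vanishes off the path, $|x_v|\le\theta$ there. If $\chi(x)=0$, then $f^\circ(x)=0$ and $\|x\|_\infty\le\theta$, which gives $\chi(x)=1$. So $\chi(x)\ne0$, and the sequence $b_k=\zeta(x_{v_k})$, extended by zeros, lies in $\mathcal S$. We have
$$f^\circ(x)_{v_k}=\chi(x)^2\gamma_k(T_kb)^2.$$
By Lemma C.1, this vector is supported on two consecutive path vertices. All other coordinates of $x$ are at most $\theta$, so $Q(x)=0$ and $\chi(x)=1$.

It follows that $|g_k(b)-b_k|\le\theta+\theta+3\theta$ for $k\le\ell$. By item 1 of the lemma, $g_k(b)\neq0$ for some $k>\ell$. By item 2, $b_\ell>0$. Thus $v_\ell$ is the unique vertex of the last layer with $x_v>2\theta$.

*The end of the path is hard to find.* We may assume that each query is a unit vector orthogonal to the earlier queries on the same side. Let $\Pi$ and $\Pi'$ project onto the orthogonal complements of the earlier left and right queries. Orthogonal components of a Gaussian matrix are independent. By induction, given $\omega$ and the history, $\Pi G\Pi'$ is distributed as the same projection of a fresh Gaussian matrix.

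For a new right query $q$, the vector $(\mathrm{Id}-\Pi)Eq$ is already known. The remainder $\Pi Eq$ has the law of $\Pi(Dq+\xi/r)$, with $\xi$ a fresh standard Gaussian vector. Left queries are symmetric. So it suffices to consider $T\le2^{r/2}$ unit queries $q_t$ answered by $Dq_t+\xi_t/r$, with independent noise.

Compare this with an experiment in which query $t$ is answered by $D_tq_t+\xi_t/r$, where $D_t$ keeps only the windows with center at most $t(r+2)$. In that experiment $q_t$ depends on $\omega$ only through its first $t(r+2)-r$ bits. Each $v_k$ with $k>t(r+2)$ is uniform in its layer and independent of those bits. Hence
$$\mathbb E\|(D-D_t)q_t\|^2\le2^{-r}.$$
By the chain rule, the relative entropy of this experiment with respect to the true one, jointly with $\omega$, is at most $Tr^22^{-r}/2=o(1)$.

In the truncated experiment the output is independent of $v_\ell$, because $(T+1)(r+2)\le\ell$. By Pinsker's inequality, the true algorithm identifies $v_\ell$ with probability $o(1)$. This proves part 2. ∎

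### C.2 Networks of Agents

*Proof of Proposition 5.2.* A vector of $\ell_1$-norm at most $L$ is within Euclidean distance $L/\sqrt k$ of its restriction to its $k$ largest coordinates. So for any constant $\eta>0$, each $Z_a$ contains an $\eta$-net of size $2^{O(r)}$.

An action of a player consists of one net point for each of its agents. A player with no agents has a single action. The game is
$$u=c\sum_e\phi_e\,w^e,$$
with a constant $c>0$ that normalizes it. It belongs to $\mathcal C$ by Lemma A.1. Let $\nu_a$ be the marginal distribution of $z_a$. The ends of an edge belong to different players and are therefore independent, which gives part 2.

Let $\bar U_a$ be $U_a$ averaged over the marginals of the neighbors of $a$. Up to a term independent of its action, the expected payoff of player $i$ is $c\sum_{\pi(a)=i}\bar U_a(z_a)$. Let $z_a^*$ maximize $\bar U_a$ over $Z_a$. At an $\epsilon$-Nash equilibrium,
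$$\mathbb E_{\nu_a}\big[\bar U_a(z_a^*)-\bar U_a(z_a)\big]=O(\epsilon+\eta).$$
Strong concavity gives $\mathbb E_{\nu_a}\|z_a-z_a^*\|^2=O(\epsilon+\eta)$ for every $a$.

Let $\bar z$ be the vector of means. By tameness, both $\|\bar z_a-z_a^*\|$ and $\|\nabla_{z_a}U_a(\bar z)-\nabla\bar U_a(z_a^*)\|$ are $O(\sqrt{\epsilon+\eta})$. The optimality condition at $z_a^*$ now shows that $\bar z$ is $O(\sqrt{\epsilon+\eta})$-stationary. Choose $\epsilon$ and $\eta$ small enough. ∎

### C.3 From Fixed Points to Min-Max

We will push each coordinate of $x$ toward $f(x)$ using about $R$ copies of the second instance. Unless one copy is solved, the push has size $\Omega(R)$, while its side effects have size $O(\sqrt R)$.

*Proof of Proposition 5.3.* Let $R$ be a large integer constant, let $K=2BR$, and put
$$J=V\times\{\pm1\}\times\{-BR,\dots,BR\}.$$
In this proof $C$ denotes constants independent of $R$, while $O_R(\cdot)$ may depend on $R$. We choose $\delta$ after $R$.

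The variables $x,s,\lambda\in\mathbb R^V$ range over the $\ell_1$-balls of radii $B$, $2B$ and $\sqrt R$, respectively. There are also variables $\alpha_j,\beta_j\in\mathbb R^{\tilde V}$ for $j\in J$. For $j=(v,\sigma,k)$, write
$$p_j=\alpha_j+\beta_j,\quad y_j=K(\beta_j-\alpha_j),\quad\mu_j=\sigma(Rx_v-k),\quad t_j=\psi(8\sigma s_v/\theta).$$
With the sine applied coordinatewise, define
$$\Phi=\langle\lambda,f(x)-x-s\rangle+\sum_{j\in J}\Big(\frac{\mu_j}2\|p_j\|^2-\langle y_j,p_j\rangle\Big)+\sum_{j\in J}t_j\big\langle\tilde f(y_j),\sin p_j\big\rangle.\tag{2}$$
The minimizer controls $(s,\alpha)$ and the maximizer controls $(x,\lambda,\beta)$. Denote the last sum by $N=\sum_jt_jH_j$.

*The domains of $\alpha$ and $\beta$.* At most $16B/\theta$ coordinates of $s$ have absolute value at least $\theta/8$. So only $O_R(1)$ of the $t_j$ are nonzero. By regularity, $\|\nabla_{\alpha,\beta}N\|\le C_1$ for all $\alpha,\beta$, where $C_1=O_R(1)$.

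If $\|\alpha\|,\|\beta\|\le C_1$, only $O_R(1)$ coordinates of the $y_j$ are at least $\theta$. Each $\tilde f(y_j)$ has $O(1)$ nonzero entries, by the sparsity of $\tilde h$. Hence $\nabla_{\alpha,\beta}N$ has at most $C_2=O_R(1)$ nonzero entries. We let each of $\alpha$ and $\beta$ range over
$$\{\,\|\cdot\|\le C_1,\ \ \|\cdot\|_1\le C_1\sqrt{C_2}\,\}.$$
Now fix a $\delta$-stationary point, and suppose that no $y_j$ solves $\tilde E$.

*Step 1: the inner variables are nearly critical.* We have $-\langle y_j,p_j\rangle=K(\|\alpha_j\|^2-\|\beta_j\|^2)$ and $|\mu_j|\le K$. So the middle sum in (2) is a quadratic form that is $K$-strongly convex in $\alpha$ and $K$-strongly concave in $\beta$.

Add to this form the linearization of $N$ at the current point, and let $(\alpha^*,\beta^*)$ be the unconstrained critical point of the result. Strong monotonicity gives $\|(\alpha^*,\beta^*)\|\le C_1$. The linear system splits into $2\times2$ blocks, so $\alpha^*$ and $\beta^*$ each have at most $C_2$ nonzero entries. They are therefore feasible.

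Testing with them gives $K\|(\alpha,\beta)-(\alpha^*,\beta^*)\|^2\le2\delta$, and so $\|\nabla_{\alpha,\beta}\Phi\|=O_R(\sqrt\delta)$. In the coordinates $(y,p)$ this says
$$p_j=t_j\,D\tilde f(y_j)^\top\sin p_j+\varepsilon_j,\tag{3}$$
$$y_j=\mu_jp_j+t_j\cos p_j\odot\tilde f(y_j)+\varepsilon_j',\tag{4}$$
where $\sum_j(\|\varepsilon_j\|^2+\|\varepsilon_j'\|^2)=O_R(\delta)$. For small $\delta$ there are three consequences.

(a) By (3), $\sum_{j:t_j=0}\|p_j\|^2=O_R(\delta)$.

(b) Suppose $t_j=1$ and $|\mu_j|\le1$. Then (4) gives $\|\tilde f(y_j)-y_j\|_\infty\le(B+1)\|p_j\|+\theta/4$. Since $y_j$ is not a solution, $\|p_j\|\ge c_0:=\theta/(4B+4)$.

(c) Every $j$ satisfies $|\mu_j|\,\|p_j\|_\infty\le B+2$. In a coordinate where $y_j$ lies in $[\theta,1]$, this follows from (4). In any other coordinate the partial derivative of $\tilde f$ vanishes, and it follows from (3). Consequently $|H_j|\le C\min\{1,1/|\mu_j|\}$, and $\sum_k|H_{(v,\sigma,k)}|\le C\log R$ for all $v,\sigma$.

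*Step 2: $s$ tracks the displacement.* Put $F=f(x)-x$, so $\|F\|_1\le2B$. The vector $\nabla_sN$ has at most $16B/\theta$ nonzero entries, so (c) gives $\|\nabla_sN\|_1\le C\log R$. Test $\lambda$ with a best response, and then test $s$ with $F$. This yields
$$\sqrt R\,\|F-s\|_\infty\le\langle\lambda,F-s\rangle+\delta\le\langle\nabla_sN,F-s\rangle+2\delta\le C\log R\,\|F-s\|_\infty+2\delta.$$
For large $R$ and small $\delta$, we conclude that $\|F-s\|_\infty\le\theta/8$.

*Step 3: $x$ is a solution.* Testing $x$ with $f(x)$ gives
$$\delta\ \ge\ \langle\lambda,(Df(x)-\mathrm{Id})F\rangle+\frac R2\sum_{j=(v,\sigma,k)}\sigma F_v\|p_j\|^2.$$
The first term is at least $-C\sqrt R$. If $\sigma F_v<0$, then $t_j=0$ by Step 2. By (a), the negative terms of the sum therefore contribute at least $-O_R(\delta)$.

Suppose that $\sigma F_v>\theta/2$ for some $v$ and $\sigma$. Let $k$ be an integer nearest to $Rx_v$. Then $j=(v,\sigma,k)$ has $t_j=1$ and $|\mu_j|\le1$, so (b) gives
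$$\delta\ge R\theta c_0^2/4-C\sqrt R-O_R(\delta).$$
This is false for large $R$ and sufficiently small $\delta$. Hence $\|F\|_\infty\le\theta/2$. ∎

### C.4 Lossy Cycles and Rival Walks

*Proof of Proposition 5.4 for a lossy cycle.* Choose $\gamma<1$ strictly larger than the product of the absolute ratios on the cycle. Traverse the cycle $k$ times. This gives agents $1,\dots,q$, indexed cyclically, with $q=O(k)$. Let $w^a$ and $\rho_a$ be the vector and the ratio of the arc from agent $a-1$ to agent $a$.

Each agent $a$ chooses $z_a$ in the $\ell_1$-ball of radius $B$ in $\mathbb R^V$. Agent $1$ also chooses a second point $z'$ in this ball. The edge $\{a-1,a\}$ carries a vector $c_aw^a$ with $c_a>0$, and the function
$$\phi_1=\langle z_1,f(z',z_q)\rangle-\tfrac12\|z_1\|^2-\tfrac M2\|z'-z_q\|^2,\qquad\phi_a=-\tfrac12\|z_a-z_{a-1}\|^2\quad(a\ge2).$$
Then $U_a=c_a(\phi_a+\beta_a\phi_{a+1})$, where $\beta_a=\rho_{a+1}c_{a+1}/c_a$.

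Put $b_1=1/2$, $b_q=4\gamma^k$, and $b_a=2^{-1/q}$ otherwise. Since $\prod b_a>\prod|\rho_a|$, there are positive numbers $\rho_a'\ge|\rho_a|$ with $\prod\rho_a'=\prod b_a$. The recursion $c_{a+1}=c_ab_a/\rho_{a+1}'$ is consistent around the cycle and gives $|\beta_a|\le b_a$.

We check strong concavity. The Hessian of $U_1/c_1$ has diagonal blocks at most $-1/2$ and $-M+O(1)$, and an off-diagonal block of norm $O(1)$. It is negative definite for large $M$, independently of $k$. For $1<a<q$ the Hessian of $U_a/c_a$ is $-(1+\beta_a)\mathrm{Id}$. For agent $q$ it is $-\mathrm{Id}+O(M\gamma^k)$. So we have a network once $M$, and then $k$, are large.

Take a $\delta$-stationary point, and put $d_a=\|z_a-z_{a-1}\|$. The constants below do not depend on $M$ or $k$. Testing $z_a$ with $z_{a-1}$ gives
$$d_q\le O(M\gamma^k)+\sqrt{\delta/c_q},\qquad d_a\le d_{a+1}+\sqrt{\delta/c_a}\quad(1<a<q).$$
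Testing $z_1$ with $f(z',z_q)$, and $z'$ with $z_q$, gives
$$\|f(z',z_q)-z_1\|\le d_2+\sqrt{\delta/c_1},\qquad\|z'-z_q\|\le O(1/M)+\sqrt{\delta/c_1}.$$
Therefore
$$\|f(z_q)-z_q\|\le O(1/M)+O(qM\gamma^k)+O_{M,k}(\sqrt\delta).$$
Choosing $M$, then $k$, then $\delta$ makes this at most $\theta/2$, so $x=z_q$ solves $E$. No points $y_j$ are needed. By (1), the averages need two queries to $E$. ∎

*Proof of Proposition 5.4 for a rival walk.* Place agents $0,\dots,q+1$ along the walk, where $q\ge2$ is even. Let $w^a$ and $\rho_a$ belong to the arc entering agent $a$. Put $\kappa_0=1$ and $\kappa_a=\kappa_{a-1}/\rho_a$, and give the edge $\{a-1,a\}$ the vector $\kappa_aw^a$.

Let $\Theta$ be the sum of the edge functions. Then $U_a=\kappa_a\Theta$, up to terms independent of agent $a$. So agents $0,1,3,\dots,q-1$ maximize $\Theta$, and agents $2,4,\dots,q,q+1$ minimize it.

*The network.* Let $\Phi$, $X$, $Y$ and the accuracy $\delta_0$ come from Proposition 5.3, and write $z=(\xi,\eta)\in X\times Y$. Define $\Psi(z,z')$ by replacing $f(x)$ with $f(x,x')$ and $\tilde f(y_j)$ with $\tilde f(y_j,y_j')$ in (2). Then $\Psi(z,z)=\Phi(z)$. Let $X^+$ be the sum of $X$ and the unit $\ell_1$-ball.

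On $(X^+\times Y)^2$ the function $\Psi$ is tame and its gradient has $\ell_1$-norm $O(1)$. For the polynomial terms this follows from the $\ell_1$-bounds on the variables. Only $O(1)$ of the remaining terms have a nonzero value or derivative. Each of them is tame, and its gradient has $O(1)$ nonzero entries, because only $O(1)$ coordinates reach $\theta$.

Agents $0$ and $1$ choose $z_a=(\xi_a,\eta_a)\in X^+\times Y$. Agents $2,\dots,q-1$ choose $\xi_a\in X^+$. Agents $q$ and $q+1$ choose $\xi_a\in X$. With $k_a=(-1)^aaM$, set
$$\Theta=\Psi(z_0,z_1)-\frac M2\|z_0-z_1\|^2+\sum_{a=1}^q\frac{k_a}2\|\xi_a-\xi_{a+1}\|^2.$$
The Hessian of $\Theta$ in an agent's own variable is at most $-M+O(1)$ for agents $0$ and $1$. It equals $(-1)^aM\,\mathrm{Id}$ for $2\le a\le q$, and $qM\,\mathrm{Id}$ for agent $q+1$. So this is a network for large $M$. Fix a $\delta$-stationary point.

*The minimizing variables.* Let $g_0,g_1$ be the current gradients of $\Psi$ in $\xi_0,\xi_1$. Hold $\xi_q$ fixed and replace $\Psi$ by its linearization. As a function of $\xi_0,\dots,\xi_{q-1}$, the result is jointly strongly concave in the maximizers' variables and jointly strongly convex in the minimizers', with modulus at least $M/3$. Indeed, agents $0$ and $1$ are the only neighbors on the same side, and their Hessian block is $M\left(\begin{smallmatrix}-1&1\\1&-2\end{smallmatrix}\right)$.

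With $\xi_q^*=\xi_q$, the unconstrained critical point is given by
$$M(\xi_0^*-\xi_1^*)=g_0,\qquad k_a(\xi_{a+1}^*-\xi_a^*)=g_0+g_1\quad(1\le a<q).$$
Thus $\|\xi_a^*-\xi_q\|_1=O(1/M)$, and $\xi_a^*\in X^+$ for large $M$. Testing with these points and summing gives $\|\xi_a-\xi_a^*\|=O_M(\sqrt\delta)$ for $a<q$. Testing agent $q+1$ with $\xi_q$ gives $\|\xi_{q+1}-\xi_q\|=O_M(\sqrt\delta)$.

Hence $\nabla_{\xi_q}\Theta=g_0+g_1+O_M(\sqrt\delta)$. Stationarity of agent $q$ now yields
$$\langle g_0+g_1,\xi-\xi_q\rangle\ge-O_M(\sqrt\delta)\qquad\text{for all }\xi\in X.\tag{5}$$

*The maximizing variables.* Let $g_0',g_1'$ be the gradients of $\Psi$ in $\eta_0,\eta_1$. Test agents $0$ and $1$ with the same $\eta\in Y$ and add the results, after dividing by $\kappa_0$ and $\kappa_1$:
$$\langle g_0'+g_1',\eta-\eta_0\rangle+\langle g_1',\eta_0-\eta_1\rangle+M\|\eta_0-\eta_1\|^2\le O(\delta).$$
The choice $\eta=\eta_0$ gives $\|\eta_0-\eta_1\|=O(1/M+\sqrt\delta)$. Therefore
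$$\langle g_0'+g_1',\eta-\eta_0\rangle\le O(1/M+\sqrt\delta)\qquad\text{for all }\eta\in Y.\tag{6}$$

*Conclusion.* The point $z=(\xi_q,\eta_0)$ lies in $X\times Y$ and is within $O(1/M)+O_M(\sqrt\delta)$ of both $z_0$ and $z_1$. Since $\Psi$ is tame, $\nabla\Phi(z)$ differs from $(g_0+g_1,\ g_0'+g_1')$ by the same order. By (5) and (6), $z$ is $\delta_0$-stationary for $\Phi$ once $M$ is large and $\delta$ is small. Proposition 5.3 then applies.

The dependence on the instances consists of one term of the form (1) for $E$ and $|J|=O(4^r)$ such terms for $\tilde E$, all on the edge $\{0,1\}$. Each term needs two queries. ∎

### C.5 Completing the Dichotomy

*Proof of Theorem 3.2, part 2.* By Proposition 3.4, the class has a lossy cycle or a rival walk. Propositions 5.4 and 5.2 give constants $\epsilon,L>0$ and, for regular $E,\tilde E$, a normalized game in $\mathcal C$ with at most $2^{Lr}$ actions per player. Its action sets do not depend on the instances. Take $r=\lfloor(\log_2m)/L\rfloor$, and draw $E,\tilde E$ conditioned on regularity. The conditioning changes probabilities by $o(1)$.

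Consider an algorithm that uses at most $2^{r/2}/2$ rounds. Its feedback can be simulated with $2^{r/2}$ queries to $E$ and $O(2^{5r/2})$ queries to $\tilde E$. Whenever it outputs an $\epsilon$-Nash equilibrium, we obtain a point $x$ and $O(4^r)$ points $y_j$ such that $x$ solves $E$ or some $y_j$ solves $\tilde E$.

An algorithm for $E$ can sample $\tilde E$ itself, run the simulation, and output $x$. By Proposition 5.1, $x$ solves $E$ with probability $o(1)$.

An algorithm for $\tilde E$ can sample $E$ itself, run the simulation, and check each $y_j$ with one more query. It makes $O(2^{5r/2})\le2^{3r}$ queries. By Proposition 5.1 with parameter $6r$, the probability that some $y_j$ solves $\tilde E$ is $o(1)$.

So an $\epsilon$-Nash equilibrium is found with probability $o(1)$. Finally, $2^{r/2}/2\ge m^{1/(3L)}$ for large $m$, and we may take $c=1/(3L)$. ∎
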